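\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand\ip[2]{\langle{#1},{#2}\rangle}
\newcommand\dd{{\mathrm d}}
\newcommand\pl{\partial}
\newcommand\heat{(\partial_t-\Delta)}
\newcommand\CC{\mathcal{C}}
\newcommand\BCP{\mathbb{CP}}
\newcommand\BS{\mathbb{S}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[Stability of calibrated zero sections]{A short proof of the stability
of calibrated zero sections under the mean curvature flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tsai and Wang proved that the zero sections of the Stenzel, Calabi and
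Bryant--Salamon manifolds are the only compact minimal submanifolds of their
dimension, and that they are $\CC^1$ stable under the mean curvature flow. We
give a short proof of both statements, with an effective smallness constant.
The slope of a submanifold is measured by the tangential trace of the Hessian
of the squared distance to the zero section. One application of the maximum
principle then bounds the slope and the second fundamental form together. No
connection form or curvature component of the ambient metrics is computed.
\end{abstract}

\maketitle

\section{Introduction}

A compact calibrated submanifold has the least volume in its homology class
\cite{HL}, so one may hope that the mean curvature flow carries nearby
submanifolds back to it. The basic test cases are the complete metrics of
special holonomy found by Stenzel \cite{St}, Calabi \cite{Ca} and
Bryant--Salamon \cite{BS}. Each lives on a vector bundle whose zero section is
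calibrated.

\begin{assumption}\label{models}
The Riemannian manifold $(M,g)$ is the total space of one of these bundles
$\pi:M\to B$:
\begin{enumerate}
\item $T^*S^n$, $n\geq2$, with the Stenzel metric;
\item $T^*\BCP^m$, $m\geq1$, with the Calabi metric;
\item $\BS(S^3)$, $\Lambda^2_-(S^4)$, $\Lambda^2_-(\BCP^2)$ or $\BS_-(S^4)$,
with the Bryant--Salamon metric.
\end{enumerate}
\end{assumption}

We regard $B$ as the zero section, and write $n$ for its dimension and $\rho$
for the distance to it. Put $\Omega=\pi^*\vol_B/|\pi^*\vol_B|$. This is the
volume form of the orthogonal complement of the fibers, so $\Omega(L)\leq1$ for
every oriented $n$-plane $L$. Our purpose is to reprove the following two
theorems of Tsai and Wang \cite[Theorems 1.2 and 1.3]{TW1}.

\begin{thm}\label{unique}
Let $M$ be as in Assumption \ref{models}. Every compact immersed minimal
submanifold of positive dimension lies in $B$. If it is connected and
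$n$-dimensional, the immersion is a diffeomorphism onto $B$.
\end{thm}

\begin{thm}\label{stable}
Let $M$ be as in Assumption \ref{models}. There is an $\epsilon>0$, depending
only on $(M,g)$, with the following property. If $\Sigma\subset M$ is a compact
oriented $n$-dimensional submanifold and
\begin{align}\label{initial}
\sup_{p\in\Sigma}\big(\rho(p)+1-\Omega(T_p\Sigma)\big)<\epsilon~,
\end{align}
then the mean curvature flow starting from $\Sigma$ is smooth for all $t\geq0$,
and each of its components converges smoothly to $B$ as $t\to\infty$.
\end{thm}

The constant $\epsilon$ is given by \eqref{constants}. The proof also shows
that the convergence is exponential in every $\CC^k$.

The proof in \cite{TW1} follows $\Omega(T\Sigma_t)$ along the flow. It needs the
error terms in the evolution of this function to vanish to the right order at
$B$. This is checked by computing $\nabla\Omega$, $\nabla^2\Omega$ and the
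curvature tensor for each family, and a separate argument then bounds the second
fundamental form. In \cite{TW2}, Tsai and Wang extended the stability theorem to
strongly stable minimal submanifolds, with expansions in Fermi coordinates
taking the place of the explicit formulae. Lotay and Schulze \cite{LS} combined
the Hessian estimate of \cite{TW2} with the compactness and regularity theory of
Brakke flows. They obtain convergence from much rougher initial data, but their
flows may be singular at intermediate times. A footnote in \cite{TW1}, credited
to Schulze, mentions a further, non-effective approach through White's
regularity theorem \cite{Wh}.

The present proof needs neither the vanishing of error terms nor a local
regularity theorem. Let $\psi=\frac12\rho^2$, let $\theta$ be the trace of
$\Hess\psi$ over $T\Sigma_t$, and let $A$ be the second fundamental form.
Wherever $\theta$ is small,
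\begin{align}\label{chain}
\begin{split}
\heat\psi&=-\theta~,\\
\heat\theta&\leq C-|A|^2~,\\
\heat|A|^2&\leq C+C|A|^4~.
\end{split}
\end{align}
We apply the maximum principle to $K\psi+\theta+\delta(t)|A|^2$, with $K$ large
and $\delta$ small. The first summand stays small by convexity. If the sum
reaches a fixed threshold, then either $K\theta$ or $|A|^2$ is large, and this
outweighs the constants in \eqref{chain}.

\begin{rmk}
Several ingredients come from earlier work. The convexity of $\psi$, its use for
uniqueness, the fact that $\theta$ dominates the slope, and the idea of adding
$K\psi$ to a slope function are all from \cite{TW1}. For Theorem \ref{unique} we
only shorten the verification of convexity. Evolution equations for the
restriction of an ambient two-tensor appear in \cite[\S3]{TsW} for parallel
tensors, and in \cite[Appendix C]{LL} for flat ambient spaces. The
time-dependent weight is Bernstein's device; see \cite{EH} and \cite{W2} for
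curvature estimates of this type. The latter paper also works with crude error
terms, on a short time interval. What we add is the use of $\theta$ itself as the
slope function, and the observation that the crude system \eqref{chain} suffices
for all time.
\end{rmk}

Section \ref{sc_geometry} describes the metrics, and section \ref{sc_unique}
proves the convexity of $\psi$ and Theorem \ref{unique}. Section
\ref{sc_estimate} establishes the properties of $\theta$, and section
\ref{sc_stable} proves Theorem \ref{stable}.

\subsection{Notations and standard facts}\label{sc_facts}

Submanifolds are smooth and have no boundary. The Levi-Civita connection of $M$
is $\nabla$, and $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$. Symmetric
two-tensors are identified with self-adjoint endomorphisms and carry the
Hilbert--Schmidt norm, which dominates the operator norm. The trace over a
subspace $L$ is $\tr_L$. The orthogonal projections onto $L^\perp$ and
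$\ker\dd\pi$ are $P_L^\perp$ and $V$. Repeated Latin indices are summed.

A mean curvature flow is a family of immersions $F_t:\Sigma\to M$ with
$\pl_tF=H$. We write $\Sigma_t$ for the immersed submanifold and $\Delta$ for its
Laplacian. Besides the definitions of the metrics, we quote only the following
basic facts about the flow of a compact submanifold; see \cite[\S3]{Sm}, and also
\cite[Proposition 7.1]{W1} and \cite[\S4]{LXZ}.
\begin{enumerate}
\item[(F1)] There is a unique smooth flow on a maximal interval $[0,T)$, $T>0$.
\item[(F2)] While the flow lies in a compact set $U$, it satisfies
$\heat|A|^2\leq C+C|A|^4$. Here $C$ depends only on $\dim M$ and
$\max_U(|R|+|\nabla R|)$.
\item[(F3)] If the flow stays in a compact set and $|A|$ is bounded on $[0,T)$,
then $T=\infty$, and each covariant derivative of $A$ is bounded uniformly in
time.
\end{enumerate}

\section{Geometry of the model metrics}\label{sc_geometry}

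Each bundle in Assumption \ref{models} has a fiber norm $r$ and a connection,
both induced by the round or Fubini--Study metric of the base. Let $N=\{r=1\}$,
so that $M\setminus B=(0,\infty)\times N$. With respect to the connection metric,
$TN$ is an orthogonal sum of natural subbundles, which are listed below. If
$q_\nu$ denotes the squared length of the projection onto the $\nu$-th summand,
then
\begin{align}\label{polar}
g=w(r)^2\,\dd r^2+\sum_\nu f_\nu(r)\,q_\nu~,
\end{align}
where $w$ is smooth and positive on $[0,\infty)$. We take the coefficients in the
normalization of \cite[\S\S2--4]{TW1}; a constant rescaling of $g$ does not
affect what follows.

Multiplication by $-1$ on the fibers preserves each $q_\nu$. It is therefore an
isometry with fixed set $B$. Hence $B$ is totally geodesic and meets the fibers
orthogonally.

Call a smooth positive function $f$ on $(0,\infty)$ \emph{expanding} if for every
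$r_0>0$ there is a $\kappa>0$ such that $(\log f)'\geq\kappa r$ on $(0,r_0]$.
Examples are $\cosh r$, $\cosh2r$ and $1+r^2$. The property is preserved under
taking a positive power, and under multiplication by a smooth positive
non-decreasing function. We now check that \emph{every $f_\nu$ is expanding}.

\subsection{The Stenzel metric}

At $v\in N$, the summands are the horizontal line dual to $v$, its horizontal
complement, and the vertical space. Their coefficients are $c^2$, $a^2$ and
$b^2$, and $w=c$, where
\begin{gather*}
a^2=\tfrac14h'\coth r~,\qquad b^2=a^2\tanh^2r~,\qquad c^2=\tfrac14h''~,\\
(h')^n=2^{n+1}n\int_0^r\sinh^{n-1}(2s)\,\dd s~.
\end{gather*}
The substitution $\sinh s=x\sinh r$ gives
\[
a^{2n}=\cosh^nr\cdot n\int_0^1x^{n-1}(1+x^2\sinh^2r)^{\frac{n-2}2}\,\dd x~.
\]
Since $n\geq2$, the integral is non-decreasing in $r$. So $a^2$ and $b^2$ are
expanding. The substitution $\sinh2s=x\sinh2r$ gives $h'=2J^{1/n}\sinh2r$, with
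\[
J=n\int_0^1x^{n-1}(1+x^2\sinh^22r)^{-\frac12}\,\dd x~.
\]
From $h''(h')^{n-1}=2^{n+1}\sinh^{n-1}2r$ we get $c^2=J^{-(n-1)/n}$.
Differentiation under the integral shows that $-J'$ is $\sinh4r$ times a positive
continuous function on $[0,\infty)$. So $c^2$ is expanding too.

\subsection{The Calabi metric}

At $v\in N$, the summands are the horizontal complex line dual to $v$, its
horizontal complement, the vertical line spanned by $\mathrm{i}v$, and its
vertical complement. Here $w^2=\cosh2r$, and the coefficients are
\[
\cosh2r~,\qquad\cosh^2r~,\qquad\tfrac14\cosh2r\,\tanh^22r~,\qquad
\cosh^2r\,\tanh^2r~.
\]
All four are expanding.

\subsection{The Bryant--Salamon metrics}

The summands are the horizontal and the vertical space. Up to positive constant
factors, $w^2=(1+r^2)^{\gamma-1}$ and the coefficients are
\[
(1+r^2)^\gamma~,\qquad(1+r^2)^\gamma\,\frac{r^2}{1+r^2}~.
\]
The exponent $\gamma$ is $\frac23,\frac12,\frac12,\frac35$ for the four bundles,
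in the order of Assumption \ref{models}. Both coefficients are expanding.

\section{Convexity and the uniqueness of the zero section}\label{sc_unique}

Put $\psi=\frac12\rho^2$ and $S=\Hess\psi$.

\begin{lem}\label{lem_convex}
The function $\psi$ is smooth, and $S=V$ at points of $B$. For each compact
subset of $M$ there is a $\lambda>0$ such that $S\geq\lambda\psi\,g$ on it.
\end{lem}

\begin{proof}
By \eqref{polar}, the distance to $B$ is $\rho=\int_0^rw$, which is smooth off
$B$. Near $B$, the function $\psi$ is smooth by the tubular neighborhood theorem.
Its gradient vanishes on $B$, so $S(X,\cdot)=0$ for $X\in TB$. For $Y$ normal to
$B$ and small $s$ we have $\psi(\exp sY)=\frac12s^2|Y|^2$, so $S(Y,Y)=|Y|^2$.
Thus $S=V$ on $B$.

Off $B$, the metric has the form $\dd\rho^2+g_\rho$, and therefore
$\Hess\rho=\frac12\pl_\rho g_\rho$. It follows that
\[
S=\dd\rho^2+\rho\Hess\rho
=\dd\rho^2+\sum_\nu\frac{\rho\,(\log f_\nu)'}{2w}\,f_\nu\,q_\nu~.
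\]
The eigenvalues of $S$ are thus $1$ and the numbers $\rho(\log f_\nu)'/2w$. On
$\{0<r\leq r_0\}$, the functions $w$ and $\psi$ are bounded and $r$ is comparable
to $\rho$. As each $f_\nu$ is expanding, every eigenvalue is at least a fixed
positive multiple of $\psi$ there.
\end{proof}

On any immersed submanifold $\Sigma$, the chain rule gives
\begin{align}\label{laplace}
\Delta\psi=\tr_{T\Sigma}S+\dd\psi(H)~.
\end{align}

\begin{proof}[Proof of Theorem \ref{unique}]
Let $\Sigma$ be compact and minimal. At a maximum point of $\psi|_\Sigma$,
\eqref{laplace} gives $\tr_{T\Sigma}S\leq0$. By Lemma \ref{lem_convex}, $\psi$
vanishes at that point, so $\Sigma$ lies in $B$. If $\Sigma$ is connected and
$n$-dimensional, the immersion $\Sigma\to B$ is a covering map. It is a
diffeomorphism because $B$ is simply connected.
\end{proof}

\section{Estimates for the slope function}\label{sc_estimate}

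From now on we work in the compact set $U=\{\rho\leq1\}$. For an $n$-plane
$L\subset T_pM$ with $p\in U$, define
\[
\theta(L)=\tr_LS~.
\]
By Lemma \ref{lem_convex}, there are constants $\lambda>0$ and $\Lambda\geq2$
such that
\begin{align}\label{basic}
\theta(L)\geq\lambda\psi\qquad\text{and}\qquad|S-V|\leq\Lambda\rho
\qquad\text{on }U~.
\end{align}
For instance, one can take $\Lambda=2+\max_U|\nabla(S-V)|$. Define $\eta_0>0$ by
\[
\eta_0+n\Lambda\sqrt{2\eta_0/\lambda}=2^{-9}~.
\]

\subsection{Estimates from linear algebra}

\begin{lem}\label{lem_linear}
Let $L$ be an oriented $n$-plane at a point of $U$.
\begin{enumerate}
\item[(a)] $\theta(L)\leq n\Lambda\,(\rho+1-\Omega(L))$.
\item[(b)] If $\theta(L)\leq\eta_0$, then $|V-P_L^\perp|\leq\frac1{16}$ and
$|S-P_L^\perp|\leq\frac18$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{basic}, $|\theta(L)-\tr_LV|\leq n\Lambda\rho$.

(a) Let $\mu_1,\dots,\mu_n\in[0,1]$ be the singular values of $(I-V)|_L$. Then
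$\Omega(L)\leq\mu_1\cdots\mu_n\leq\mu_j$ for each $j$. Hence
$\tr_LV=\sum_j(1-\mu_j^2)\leq2n(1-\Omega(L))$, and (a) follows.

(b) By \eqref{basic}, $\rho\leq\sqrt{2\eta_0/\lambda}$. So both $\tr_LV$ and
$|S-V|$ are at most $2^{-9}$. Since $V$ and $P_L^\perp$ are orthogonal
projections of the same rank,
\[
|V-P_L^\perp|^2=2\tr V-2\tr(VP_L^\perp)=2\tr_LV\leq2^{-8}~.
\]
The second bound follows from the triangle inequality.
\end{proof}

\subsection{The evolution of the slope function}

\begin{lem}\label{lem_theta}
There is a constant $C$, depending only on $\dim M$ and on bounds for $R$, $S$,
$\nabla S$ and $\nabla^2S$ on $U$, with the following property. Along any
$n$-dimensional mean curvature flow in $U$, the function
$\theta=\theta(T\Sigma_t)$ satisfies
\[
\heat\theta\leq C-|A|^2\qquad\text{wherever }\theta\leq\eta_0~.
\]
\end{lem}

\begin{proof}
Fix a point and a time. Let $\{e_i\}$ be a local orthonormal frame of $T\Sigma_t$
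whose intrinsic covariant derivatives vanish at that point, and put
$A_{ij}=A(e_i,e_j)$. In coordinates, $\theta=g^{ij}S(\pl_iF,\pl_jF)$, where
$g_{ij}$ is the induced metric, and we may assume $\pl_iF=e_i$ at the point.
There $\pl_tg^{ij}=2\ip{H}{A_{ij}}$ and
$\nabla_t\pl_iF=\nabla_i^\perp H-\ip{H}{A_{ij}}e_j$. The terms containing
$\ip{H}{A_{ij}}$ cancel, and
\[
\pl_t\theta=(\nabla_HS)(e_i,e_i)+2S(\nabla_i^\perp H,e_i)~.
\]
Near the point, $e_k(\theta)=(\nabla_{e_k}S)(e_i,e_i)+2S(A_{ik},e_i)$.
Differentiating again,
\begin{align*}
\Delta\theta&=(\nabla^2_{e_k,e_k}S)(e_i,e_i)+(\nabla_HS)(e_i,e_i)
+4(\nabla_{e_k}S)(A_{ik},e_i)\\
&\quad+2S(\nabla_k^\perp A_{ik},e_i)-2\ip{A_{ik}}{A_{jk}}S(e_i,e_j)
+2S(A_{ik},A_{ik})~.
\end{align*}
The Codazzi equation gives
$\nabla_k^\perp A_{ik}-\nabla_i^\perp H=(R(e_k,e_i)e_k)^\perp$, which is bounded
on $U$. Subtracting, we obtain
\[
\heat\theta\leq-2S(A_{ik},A_{ik})+2\ip{A_{ik}}{A_{jk}}S(e_i,e_j)+C_1(1+|A|)~,
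\]
where $C_1$ has the dependence stated in the lemma.

Now suppose $\theta\leq\eta_0$. By Lemma \ref{lem_linear}(b), $S\geq\frac78g$ on
normal vectors and $S\leq\frac18g$ on tangent vectors. The matrix
$[\ip{A_{ik}}{A_{jk}}]_{i,j}$ is positive semidefinite with trace $|A|^2$.
Therefore
\[
\heat\theta\leq-\tfrac32|A|^2+C_1(1+|A|)\leq C_1+\tfrac12C_1^2-|A|^2~.\qedhere
\]
\end{proof}

\section{The stability of the zero section}\label{sc_stable}

Fix $C\geq1$ for which both Lemma \ref{lem_theta} and (F2) hold on $U$, and set
\begin{align}\label{constants}
\eta=\min\Big\{\eta_0,\frac1{4C}\Big\}~,\qquad K=\frac{5C}\eta~,\qquad
\epsilon=\frac\eta{2(K+n\Lambda)}~.
\end{align}

\subsection{The a priori estimate}

\begin{prop}\label{prop_main}
Suppose that $\Sigma$ satisfies \eqref{initial}. Then its flow stays in $U$, and
for $0<t<T$,
\[
\rho\leq\epsilon\,e^{-\lambda t/2}~,\qquad\theta<\eta~,\qquad
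|A|^2\leq\frac1t+10C~.
\]
\end{prop}

\begin{proof}
By \eqref{laplace} and \eqref{basic}, $\heat\psi=-\theta\leq-\lambda\psi$ while
the flow is in $U$. Since $\epsilon<1$, the maximum principle shows that the flow
never leaves $U$, and gives the first estimate. In particular,
$K\psi\leq K\epsilon\leq\eta/2$ at all times.

Consider
\[
Q=K\psi+\theta+\delta(t)|A|^2~,\qquad\text{where}\quad\delta(t)=\frac t{4+2Kt}~.
\]
All three summands are non-negative. The weight satisfies $\delta(0)=0$,
$\delta'\leq\frac14$ and $\delta\leq\frac1{2K}\leq1$. By Lemma
\ref{lem_linear}(a), $Q\leq(K+n\Lambda)\epsilon=\eta/2$ at $t=0$.

Suppose that $\max_\Sigma Q$ reaches $\eta$, and consider a maximum point at the
first such time. There $\heat Q\geq0$. Moreover $\theta\leq\eta\leq\eta_0$ and
$C\delta|A|^2\leq C\eta\leq\frac14$. Lemma \ref{lem_theta} and (F2) now give
\begin{align*}
\heat Q&\leq-K\theta+\big(C-|A|^2\big)+\delta'|A|^2+C\delta+C\delta|A|^4\\
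&\leq2C-K\theta-\tfrac12|A|^2\\
&\leq2C-K\big(\theta+\delta|A|^2\big)\\
&=2C-K(\eta-K\psi)\\
&\leq2C-\tfrac12K\eta=-\tfrac12C~.
\end{align*}
This is a contradiction, so $Q<\eta$ on $[0,T)$. Hence $\theta<\eta$ and
$|A|^2<\eta\,(4/t+2K)\leq1/t+10C$.
\end{proof}

\subsection{Proof of Theorem \ref{stable}}

\begin{proof}
We may assume that $\Sigma$ is connected. The flow is smooth near $t=0$, so
Proposition \ref{prop_main} bounds $|A|$ on all of $[0,T)$. By (F3), $T=\infty$
and every covariant derivative of $A$ is bounded uniformly in time.

By Lemma \ref{lem_linear}(b), $|VX|\leq\frac1{16}|X|$ for all $X\in T\Sigma_t$.
Thus $\phi_t=\pi\circ F_t:\Sigma\to B$ is a covering map, hence a diffeomorphism,
and $\Sigma_t$ is the image of a section $u_t$ with uniformly bounded $\CC^1$
norm.

Cover $B$ by finitely many relatively compact bundle charts with coordinates
$(x,y)$, and put $G(x)=(x,u_t(x))$. If $\Gamma$ denotes the Christoffel symbols
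of $g$, then
\[
A(\pl_iG,\pl_jG)=\big((0,\pl_i\pl_ju_t)+\Gamma(\pl_iG,\pl_jG)\big)^\perp~.
\]
Lemma \ref{lem_linear}(b) also gives $|Y^\perp|\geq\frac{15}{16}|Y|$ for
$Y\in\ker\dd\pi$. So this equation expresses $\pl^2u_t$ as a smooth function of
$(x,u_t,\pl u_t,A)$, whose arguments range in a compact set. The $k$-th
coordinate derivatives of $A$ are controlled by its covariant derivatives of
order at most $k$ and by $\|u_t\|_{\CC^{k+1}}$. By induction,
$\sup_t\|u_t\|_{\CC^k}<\infty$ for every $k$. Interpolation and the first
estimate of Proposition \ref{prop_main} now yield
\[
\|u_t\|_{\CC^k}\leq C_k\|u_t\|_{\CC^0}^{1/2}\,\|u_t\|_{\CC^{2k}}^{1/2}
\leq C_k'\,e^{-\lambda t/4}~.
\]
Hence $\Sigma_t$ converges smoothly to $B$.

The parametrizations $F_t=u_t\circ\phi_t$ converge as well. Indeed,
$\pl_t\phi_t=Z_t\circ\phi_t$, where $Z_t=\dd\pi(H)$ is a smooth function of the
$2$-jet of $u_t$. This function vanishes at the zero jet because $B$ is minimal.
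So $Z_t$ decays exponentially in every $\CC^k$, and by Gronwall's inequality
$\phi_t$ converges smoothly to a diffeomorphism $\Sigma\to B$.
\end{proof}

\end{document}
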